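# When does parametric noise enlarge the fixed point range of randomly rewired chaotic maps?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic random rewiring can stabilize the spatiotemporal fixed point of a ring of chaotic logistic maps. Simulations at two mean parameter values have indicated that the stable range grows under spatially uniform temporal noise, is unchanged by spatiotemporal noise, and shrinks under quenched noise. Here we prove a ranking for the local stability of large rings, with no mean-field or weak-noise approximation. For noise in the rewiring probability, the observed ranking holds for every distribution with mean at most 7/8, but temporal noise can be harmful when the mean is near 1. For every symmetric distribution of the coupling strength with mean at least 4/5, all four cases are strictly ordered, so spatiotemporal noise is not neutral. Quenched rewiring probabilities that extend down to zero leave no stable range in the large-ring limit.

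## I. Introduction

Extended nonlinear systems combine local instability with transport between sites, and coupled map lattices are among their simplest models [1]. Since many real networks mix regular and random connections [2], it is natural to let a fraction $p$ of the sites of a ring choose new random partners at each step. Sinha found that such rewiring stabilizes the fixed point of chaotic logistic maps. Neglecting the input from the random partners, she estimated the critical coupling as $1/(1+p)$ [3].

Shrimali, Poria and Sinha then let $p$ or the coupling strength $\epsilon$ fluctuate [4]. They simulated uniform noise around $p_0=1/2$ and $\epsilon_0=4/5$. Temporal noise enlarged the fixed point range, spatiotemporal noise had no visible effect, and quenched noise reduced the range.

Later analyses of related rings retain the mean-field approximation [5], which discards the fluctuations of the links. Exact mean-square criteria are known for stochastically switching networks [6], and switching at suitable rates can create windows of stability [7]. In population dynamics, temporal noise lowers a scalar growth rate, while for structured populations its effect depends on the model [8]. To our knowledge, none of these results decides the ranking proposed in Ref. [4].

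In this paper we prove that ranking for broad classes of distributions, correct it for noisy coupling, and show where it fails. We start from the second-moment method, as in Ref. [6]. The comparisons draw on Harris's inequality [9], Lifshitz's rare regions [10], Morita's constrained annealing [11], and the variational idea of Donsker and Varadhan [12]. No simulations are used.

## II. Model

On a ring of $N$ sites, with $f(x)=4x(1-x)$, let

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{2}\,[x_n(j)+x_n(j')].\tag{1}$$

With probability $1-p$ the partners $j,j'$ are $i\pm1$. Otherwise they are two independent, uniformly chosen sites. These choices are independent for all $i$ and $n$.

One of the parameters $p,\epsilon$ fluctuates. Its distribution on $[0,1]$ has mean $p_0$ or $\epsilon_0$, variance $\sigma^2>0$, and smallest support point $p_{\min}$ or $\epsilon_{\min}$. We compare four cases:

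(i) **C:** the parameter is held at its mean.

(ii) **S:** it is drawn independently at each site and then frozen.

(iii) **T:** it is drawn independently at each time and shared by all sites.

(iv) **ST:** it is drawn independently at each site and time.

Throughout, we write

$$q=1-p,\qquad a=2(1-\epsilon),\qquad b=\epsilon q,\qquad g=a^2+\epsilon^2/2 .$$

At the fixed point $x^*=3/4$ we have $f'(x^*)=-2$, so small deviations obey

$$y_{n+1}(i)=-a\,y_n(i)+\frac\epsilon2[y_n(j)+y_n(j')].$$

Start from independent random signs $y_0(i)=\pm1$. We show below that the error $N^{-1}\sum_i y_n(i)^2$ of a single realization converges in probability, as $N\to\infty$, to a limit $Z_n$. This limit is deterministic, except that in case T it depends on the common noise. For each case $X$ define

$$\lambda_X=\limsup_{n\to\infty}\frac1{2n}\ln Z_n .$$

When $p$ fluctuates, the critical coupling is $\epsilon_X=\inf\{\epsilon:\lambda_X<0\text{ on }(\epsilon,1)\}$. When $\epsilon$ fluctuates, the critical fraction is $p_X=\inf\{p:\lambda_X<0\text{ on }(p,1]\}$. The fixed point ranges are $1-\epsilon_X$ and $1-p_X$.

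## III. Robustness of the fixed point under general parametric fluctuations

**Theorem 1 (noisy fraction of random links).**

(a) For every distribution of $p$, we have $\epsilon_C=\epsilon_{ST}<\epsilon_S$ and $\epsilon_S\ge1/(1+p_{\min})$.

(b) For every distribution with $p_0\le7/8$,
$$\epsilon_T<\epsilon_C=\epsilon_{ST}<\epsilon_S .$$

(c) Let $p=1-\gamma\zeta$, where $\zeta$ is any nonconstant random variable in $[0,1]$. Then $\epsilon_T>\epsilon_C$ for all sufficiently small $\gamma>0$.

**Theorem 2 (noisy coupling strength).** For every distribution on $[2\epsilon_0-1,1]$ with mean $\epsilon_0\ge4/5$, we have $p_T<p_C<p_{ST}$ and $p_S\ge1/\epsilon_{\min}-1$. If the distribution is symmetric about its mean, then
$$p_T<p_C<p_{ST}<p_S .$$

These theorems cover all the random fluctuations simulated in Ref. [4], at every amplitude. We first derive the growth law and then treat the two parameters in turn.

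### Growth of small deviations

Fix $n$. We have $|y_n(i)|\le2^n$, and tracing $y_n(i)$ back to time zero involves at most $3^{n+1}$ space-time points. Trace back from two sites more than $2n$ apart. With probability $1-O(1/N)$, all the random partners encountered are more than $2n$ from these sites and from each other.

In the limit, each random link therefore leads to an independent copy of the infinite chain, and the two values are independent. Chebyshev's inequality gives the convergence to $Z_n$. A value received through a random link has mean zero and variance $Z_n$.

Let $(-1)^{i-j}\Gamma_n(i,j)$ be the covariance on the chain, conditioned on the frozen or common parameters. Let $K$ average over the two nearest neighbours, and put $M=\mathrm{diag}(a_i)+\mathrm{diag}(b_i)K$. In cases C, S and T, squaring the linear equation gives $\Gamma_0=I$ and $\Gamma_{n+1}=\mathcal L\Gamma_n$, where

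$$(\mathcal L\Gamma)(i,j)=(M\Gamma M^{\top})(i,j)+\delta_{ij}\,\epsilon_i^2p_i\Big[q_i(K\Gamma K)(i,i)+\tfrac12E\,\Gamma(0,0)\Big].\tag{2}$$

In this equation $E$ averages over the frozen parameters, and $Z_n=E\,\Gamma_n(0,0)$. The map $\mathcal L$ preserves both entrywise nonnegativity and positive semidefiniteness.

For homogeneous parameters we pass to the Fourier transform $\phi_n(k)$ of $\Gamma_n$. Write $c=\cos k$, let $\langle\cdot\rangle$ be the average over $k$, and let a subscript $d\in\mathbb Z$ denote a Fourier coefficient. The spectrum starts at $1$, has average $Z_n$, and evolves by

$$L\phi=\mu^2\phi+\langle w\phi\rangle,\qquad \mu=a+bc,\qquad w=\epsilon^2p\,(qc^2+\tfrac12).\tag{3}$$

Equivalently,

$$(L\phi)_d=(\mu^2\phi)_d\quad(d\ne0),\qquad (L\phi)_0=g\phi_0+q\big(2a\epsilon\,\phi_1+\tfrac12\epsilon^2\phi_2\big).\tag{4}$$

For ST noise in $p$, the links have exactly the same law as in case C. For ST noise in $\epsilon$, the coefficients in Eq. (4) are averaged over the independent couplings. This gives Eq. (3) at $\epsilon_0$, with $w$ replaced by

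$$w_{ST}=w+\sigma^2\,(4-4qc+qc^2+p/2)>w .\tag{5}$$

The matrix in Eq. (4) is nonnegative and nondecreasing in $q$. Hence $\lambda_C$, $\lambda_T$ and $\lambda_{ST}$ are nonincreasing in $p$.

In case T the spectrum is a nonnegative trigonometric polynomial of degree at most $2n$. Thus $Z_n\le\|L_{n-1}\cdots L_0\|_\infty\le(4n+1)Z_n$. The subadditive ergodic theorem [13] gives, almost surely,

$$2\lambda_T=\lim_n n^{-1}E\ln Z_n=\inf_n n^{-1}E\ln\|L_{n-1}\cdots L_0\|_\infty .$$

As an infimum of continuous functions, $\lambda_T$ is negative on an open set of parameters.

**Constant operators.** Consider any operator $\phi\mapsto m\phi+\langle w\phi\rangle$, with $m\ge0$ and $w>0$ polynomials in $c$. The equation $\langle w/(\rho-m)\rangle=1$ has a unique root $\rho>\max m$, which is continuous in the parameters. The eigenfunction $s=1/(\rho-m)$ is bounded above and away from zero, so $\rho$ is the growth factor.

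Therefore $\lambda_C<0$ exactly when

$$a+b<1\quad\text{and}\quad F\equiv\langle w/(1-\mu^2)\rangle<1,\tag{6}$$

and likewise for ST with $w_{ST}$. The first condition alone is the mean-field criterion of Ref. [3].

For $a,b>0$ and $a+b<1$, put $R_\pm=\sqrt{(1\pm a)^2-b^2}$. Partial fractions show that $s=1/(1-\mu^2)$ has coefficients $s_d=(P_d+Q_d)/2$, where

$$P_d=\frac1{R_-}\Big(\frac{b}{1-a+R_-}\Big)^{|d|},\qquad Q_d=\frac1{R_+}\Big(\frac{-b}{1+a+R_+}\Big)^{|d|}.$$

This makes $F$ explicit. For instance, $0.260<p_C<0.261$ at $\epsilon=4/5$. With $\xi=(1-a)/(1+a)$, we also obtain

$$\frac{|Q_d|}{P_d}\le\frac{R_-}{R_+}\,\xi^{|d|}\le\xi^{|d|+1},\tag{7}$$

so $s_d>0$. Partial fractions for $(\mu-a)^2/(1-\mu^2)$ give

$$\frac{b^2(c^2s)_d}{s_d}=(1-a)^2+\omega_d,\qquad \omega_d=\frac{2aQ_d-\delta_{d0}}{s_d}.\tag{8}$$

**Meaning for the nonlinear ring.** If $\lambda_X>0$, sufficiently large rings amplify a typical small deviation by any prescribed factor. In the other direction we have the following.

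**Proposition.** In cases C, T and ST of either theorem, suppose $\lambda_X<0$. For all sufficiently large $N$, the probability that the orbit of Eq. (1) converges exponentially to $x^*$ tends to 1 as the initial deviation tends to zero.

*Proof.* On a finite ring the mean power spectrum obeys Eq. (3), with the average replaced by a Riemann sum. The only exception is the uniform mode. Its weight changes by a bounded amount and its multiplier is $(3\epsilon-2)^2$, evaluated at $\epsilon_0$ in case ST.

This multiplier has negative mean logarithm. Indeed, in Theorem 2 we have $\epsilon\ge3/5$, and in Theorem 1 the bound $Z_{n+1}\ge gZ_n$ forces $\epsilon>1/2$. As $N\to\infty$, the uniform mode has no feedback and is driven by a term $O(Z_n)$, so it too decays exponentially.

The mean logarithm of the supremum norm of an $n$-step product is therefore negative for some fixed $n$, and remains so for large $N$. For such $N$, the link-averaged squared norm of the $\ell$-step Jacobian $J_\ell$ decays exponentially. By Jensen's inequality, $E\ln(\|J_\ell\|+\eta)<0$ for some $\ell$ and $\eta>0$. In a small ball around $x^*$, $\ell$ nonlinear steps multiply the deviation by at most $\|J_\ell\|+\eta$. The strong law of large numbers completes the proof. ∎

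**Rare regions.** In case S, for every parameter value in the support,

$$\lambda_S\ge\ln(a+b)=\ln[2-\epsilon(1+p)].\tag{9}$$

To see this, note that $\Gamma_n\ge M^n(M^\top)^n$ entrywise. With positive probability, independent of $n$, all $2\ell+1$ sites around the origin have parameters close to the chosen value. On this event $M$ dominates a tridiagonal block with top eigenvalue close to $a+b\cos(\pi/(2\ell+2))$. Letting $n\to\infty$ and then $\ell\to\infty$ proves Eq. (9).

This gives the bounds $\epsilon_S\ge1/(1+p_{\min})$ and $p_S\ge1/\epsilon_{\min}-1$ in the theorems.

### Fluctuations in the fraction of random links

**Proof of Theorem 1(a).** It remains to show that $\epsilon_C<\epsilon_S$. Equation (4) shows that case C is stable near $\epsilon=1$. Hence $1/2<\epsilon_C<1$, and $\rho=1$ at $\epsilon_C$.

Let $Ls=\rho s$ in case C, and regard $s$ as the kernel $s_{i-j}$. Put $\Phi_n=E(\mathcal L^ns)(0,0)$. Since $s\le\|s\|_\infty I$ as quadratic forms, $\Phi_n\le\|s\|_\infty Z_n$.

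Apart from the term containing $E\,\Gamma(0,0)$, the coefficients of $\mathcal L$ are multilinear polynomials in the $q_i$ with nonnegative coefficients. On the diagonal this uses $q_i^2+p_iq_i=q_i$. By induction, for any bounded random kernel $H$,

$$E(\mathcal L^nH)(0,0)=\sum_{i,j}E[W_n(i,j)H(i,j)],$$

where each $W_n(i,j)$ is a polynomial in the $q_i$ with nonnegative coefficients. The exceptional term only adds a nonnegative constant to $W_n(0,0)$ at each step. Taking $H=I$ gives $\sum_iEW_n(i,i)=Z_n$.

By Eqs. (2) and (4), $(\mathcal Ls)(i,j)$ is also multilinear with nonnegative coefficients, and its mean is $\rho s_{i-j}$. Hence

$$\Phi_{n+1}-\rho\Phi_n=\sum_{i,j}\mathrm{Cov}\big(W_n(i,j),(\mathcal Ls)(i,j)\big).$$

Harris's inequality [9] states that nondecreasing functions of independent variables have nonnegative covariance. We may therefore discard any monomials on the right. Keep the part $\frac12a\epsilon q_iW_{n-1}(i,i)$ of $W_n(i+1,i)$ and the part $\frac12a\epsilon q_is_0$ of $(\mathcal Ls)(i+1,i)$.

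The ratios $Eq^{j+1}/Eq^j$ are nondecreasing in $j$, which gives $\mathrm{Cov}(q^{j+1},q)\ge\sigma^2Eq^j$. Consequently

$$\Phi_{n+1}\ge\rho\Phi_n+\eta\,\Phi_{n-1},\qquad \eta=\frac{a^2\epsilon^2\sigma^2s_0}{4\|s\|_\infty}>0 .$$

Thus $e^{2\lambda_S}\ge\frac12\big(\rho+\sqrt{\rho^2+4\eta}\big)$. This bound is continuous in $\epsilon$ and exceeds 1 at $\epsilon_C$. ∎

**Proof of Theorem 1(b).** At $\epsilon=0.55$ and $q=1/8$, the inequality $\langle c^2s\rangle\ge s_0/2$ gives $F\ge\epsilon^2(1-q^2)/(4R_-)>1.02$. By monotonicity, $\epsilon_C>0.55$ whenever $p_0\le7/8$.

Since the stable set in case T is open, it suffices to prove $\lambda_T<0$ for each $\epsilon\in[\epsilon_C,1)$. For these couplings $0<a<0.9$.

Choose $q_*\in[1-p_0,1)$ at which the constant model has $\rho=1$, and let $s$ be its eigenfunction. Such a value exists because $a+\epsilon>1$. For any $q$, set $x=q/q_*$. Then

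$$\frac{(L(q)s)_d}{s_d}=\Pi(x)=r_0+r_1x+r_2x^2,$$

with nonnegative coefficients that depend on $d$ and sum to 1.

For $d=0$ we have $r_0=g$ and $r_2=0$. For $d\ne0$ we have $r_0=a^2$ and $r_2=(1-a)^2+\omega_d$. Since $\omega_d<0$ for odd $d$, Eq. (7) gives

$$r_2\le(1-a)^2+\frac{4a\xi^3}{1+\xi^3}=\frac{(1-a^2)^2}{1+3a^2}.$$

So every $d$, and every convex combination over $d$, satisfies

$$r_2\le\kappa\,(g-r_0),\qquad \kappa=\frac{2(1-a^2)^2}{\epsilon^2(1+3a^2)}.\tag{10}$$

Substituting $\epsilon=1-a/2$ gives the identity

$$\epsilon^2(1+3a^2)(1-g)-g(1-a^2)^2=\frac a{32}\,(16-4a+8a^2-97a^3+136a^4-63a^5).$$

The last polynomial has derivative $-4(1-2a)^2-a^2(275-544a+315a^2)<0$, and it exceeds $0.19$ at $a=0.9$. Therefore $g<2/(2+\kappa)<\kappa^{-1}\ln(1+\kappa)$, that is,

$$\vartheta\equiv e^{\kappa g}/(1+\kappa)<1 .$$

Let $\nu=\Pi'(1)=1-r_0+r_2\in[0,2]$. By Eq. (10),

$$r_0e^{\nu}\le r_0\,e^{1+\kappa g-(1+\kappa)r_0}\le\vartheta .$$

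The function $\chi(x)=e^{\nu(x-1)}-\Pi(x)$ has a double zero at 1 and satisfies $\chi'''\ge0$. Hence $\chi(x)/(x-1)^2$ is nondecreasing, and for $x\ge0$ it is at least $\chi(0)\ge(1-\vartheta)e^{-\nu}$. It follows that

$$\ln\Pi(x)\le\nu(x-1)-(1-\vartheta)e^{-2/q_*}(x-1)^2,\qquad 0\le x\le1/q_* .\tag{11}$$

Now put $V_j=(L_{n-1}\cdots L_{n-j}s)_0$, so that $V_0=s_0$ and $Z_n\le V_n/V_0$. The ratio $V_{j+1}/V_j$ is a convex combination of the above polynomials, evaluated at $x=q_{n-j-1}/q_*$. Its weights are independent of $x$, and $Ex\le1$. Averaging Eq. (11) and summing over $j$ yields

$$2\lambda_T\le-(1-\vartheta)\,e^{-2/q_*}\,\sigma^2/q_*^2<0 .\qquad∎$$

**Proof of Theorem 1(c).** All estimates here are uniform in time and in $\epsilon\in[1/2,1]$. Write $v_d$ for the current spectral coefficient $\phi_d$ divided by $\phi_0$. Since $q\le\gamma$ and $(a+1/20)^2\le g$, induction in Eq. (4) gives $v_d\le(20\gamma)^{|d|}$ for $\gamma\le1/20$. One step then gives

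$$g\,v_1'=a^2v_1+ab+O(\gamma^3),\qquad g\,v_2'=a^2v_2+ab\,v_1+b^2/4+O(\gamma^3).$$

The current $q$ is independent of the current $v_d$, and $g-a^2=\epsilon^2/2$. With $q_0=Eq$, the long-time means are therefore

$$Ev_1=\frac{2aq_0}{\epsilon}+O(\gamma^3),\qquad Ev_2=\frac{4a^2q_0^2}{\epsilon^2}+\frac{Eq^2}{2}+O(\gamma^3).$$

Insert these in $\ln(Z_{n+1}/Z_n)=\ln g+q(2a\epsilon v_1+\epsilon^2v_2/2)/g+O(\gamma^4)$, and subtract the result for constant $q$. We obtain

$$\lambda_T-\lambda_C=\frac{\epsilon^2q_0\,\sigma^2}{8g}+O(\gamma^4).$$

The first term is positive and of order $\gamma^3$. For small $\gamma$, therefore, $\lambda_T>0$ in a neighbourhood of $\epsilon_C$. ∎

### Fluctuations in the coupling strength

Equations (5) and (6) give $\lambda_{ST}>0$ at $p_C$, so $p_C<p_{ST}$. The two remaining comparisons use the following estimate.

**Lemma.** Take a constant coupling with $0<a\le0.404$ and set $p=p_C$. For $0<t\le3a/2$, the function $D_t=1-\mu^2+t(\mu-0.94)$ is positive and $\langle w/D_t\rangle<1$.

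*Proof.* The average is convex in $t$ and equals 1 at $t=0$, so it suffices to treat $t=3a/2$. With $z=1-\mu$,

$$D_t=-z^2+(2-t)z+0.06\,t=(z+z_-)(z_+-z),\qquad z_\pm>0,$$

and $\max_z D_t=(1-3a/4)^2+0.09a\le1-a$.

The claim says that the operator with $m=1-D_t$ and weight $w$ has growth factor below 1. Its matrix on Fourier coefficients is nonnegative and nondecreasing in $q$, because $t\le2a$ and $a<0.94$. It is thus enough to check the larger value of $q$ for which $b=1-a$.

At that value $z=b(1-c)$ and $w=\bar w-\frac12ab(1-c^2)$, where $\bar w=\frac34a(1-5a/6)$. Also $z_+\ge2-3a/2$, $z_+-2b\ge a/2$ and $z_+z_-=0.09a$. Hence $0<D_t\le b$, and

$$\begin{aligned}\Big\langle\frac w{D_t}\Big\rangle&\le\frac{\bar w}{z_++z_-}\left[\frac1{\sqrt{z_-(z_-+2b)}}+\frac1{\sqrt{z_+(z_+-2b)}}\right]-\frac a4\\ &\le\sqrt a\left[\frac54\,\frac{1-5a/6}{\sqrt{(1-a)(1-3a/4)}}+\frac38\,\frac{1-5a/6}{(1-3a/4)^{3/2}}\right]-\frac a4 .\end{aligned}$$

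Both $a$-dependent fractions in the last bracket increase with $a$. At $a=0.404$ they are below $1.03$ and $1.14$. The average is therefore at most $1.715\sqrt a-a/4<0.99$. ∎

**Proof that $p_T<p_C$.** Evaluate $a,\mu,w$ at $(\epsilon_0,p_C)$. Put

$$\tau=1-\epsilon/\epsilon_0,\qquad \theta=\frac{1-\tau}{1+\tau},\qquad \theta_j=E\theta^j,\qquad \gamma=-2E\ln(1+\tau)>0 .$$

Then $E\tau=0$ and $|\tau|\le1/4$. The operator $\bar L=E[L(\epsilon)/(1+\tau)^2]$ has multiplier $m=E(1-\theta z)^2$ and weight $\theta_2w$. Independence in time and Jensen's inequality give

$$2\lambda_T\le-\gamma+\ln\rho(\bar L).\tag{12}$$

With $t=2(1-\theta_1/\theta_2)$, we have $1+\gamma-m=\gamma+\theta_2[(2-t)z-z^2]$. We check that the Lemma applies.

First, $E\tau=0$ and the inequality $\tau-\ln(1+\tau)\ge3\tau^2/(6+4\tau)$ give

$$t\theta_2=4E\frac{\tau^2(3+\tau)}{(1+\tau)^2}>0,\qquad \gamma\ge3E\frac{\tau^2}{3+2\tau}.$$

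The ratio of the integrands is $3(1+\tau)^2/[4(3+2\tau)(3+\tau)]$. It increases with $\tau$ and exceeds $0.06$ at $\tau=-1/4$. Thus $1+\gamma-m\ge\theta_2D_t$.

Second, $\theta$ lies in $[1-a,1/(1-a)]$, whose midpoint is $\Theta=1+a^2/(2-2a)$. This gives $\theta_2\le2\Theta\theta_1-1$, while convexity in $\tau$ gives $\theta_1\le\Theta$. Hence $\theta_2/\theta_1\le2\Theta-1/\Theta\le3\Theta-2$, and for $a\le2/5$,

$$t\le\frac{6a^2}{2-2a+3a^2}\le\frac{3a}2 .$$

The Lemma now yields $\rho(\bar L)<1+\gamma<e^\gamma$. By Eq. (12), $\lambda_T<0$ at $p_C$. Monotonicity and openness give $p_T<p_C$. ∎

**Proof that $p_{ST}<p_S$.** Let the distribution be symmetric with half-width $\delta=\epsilon_0-\epsilon_{\min}$, and put $a_0=2(1-\epsilon_0)$.

We first bound $F$. For $\Delta=1-a-b>0$, write $R=R_-$. Then $R^2=\Delta(2-2a-\Delta)$ and $R_+^2=R^2+4a$, and

$$w\le\big(\tfrac a2+\Delta\big)\big(\tfrac32-\tfrac{5a}4-\Delta\big)\le\tfrac a2\big(\tfrac32-\tfrac{5a}4\big)+\tfrac34R^2\le\sqrt{a/10}+\tfrac34R^2 .$$

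The term linear in $c$ in Eq. (5) contributes negatively to $F$, since $s_1>0$. Therefore

$$F_{ST}\le\frac{\sqrt{a/10}+\frac34R^2+5\sigma^2}{2R}\Big(1+\frac R{R_+}\Big),\tag{13}$$

and the same bound holds in case C with $\sigma=0$.

*Wide distributions: $\delta\ge a_0/10$.* Take $a=a_0$ and $p=1/\epsilon_{\min}-1$. Then $\Delta=\delta/\epsilon_{\min}\le a/(2-2a)\le5a/6$, so $2-2a-\Delta\ge\epsilon_0$. It follows that

$$a/10\le\delta\le R^2\le a,\qquad R^2\le\Delta(2-3.4\Delta)<0.3,\qquad 5\sigma^2\le5\delta^2\le R^2 .$$

The convex function $\sqrt{a/10}/R+7R/4$ is at most $1.35$ at both $R^2=a/10$ and $R^2=0.3$. Equation (13) gives $F_{ST}\le1.35\,(1+1/\sqrt5)/2<1$. Hence $p_{ST}<1/\epsilon_{\min}-1\le p_S$.

*Narrow distributions: $\delta<a_0/10$.* We compare both cases with the constant model at the harmonic mean $\epsilon_h=1/E(1/\epsilon)$. Let $p_h$ be its critical fraction, and evaluate $a,b,q,\mu,w,s,R,L$ at $(\epsilon_h,p_h)$. We shall prove $p_{ST}<p_h\le p_S$.

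Convexity of $1/\epsilon$ gives $\epsilon_0-\delta^2/\epsilon_0\le\epsilon_h\le\epsilon_0$. Hence $a_0\le a\le1.01a_0\le0.404$, and $u=\epsilon_h/\epsilon$ lies in $[0.95,1/0.95]$ with $Eu=1$.

For case ST, put $\tau=1-\epsilon/\epsilon_h$, so that $|\tau|\le a/7$. Let $v=E\tau^2$ and $v'=-E\tau=E(u\tau^2)$. The ST operator has weight $\Lambda w$ if its multiplier is taken to be $E[2\tau+(1-\tau)\mu]^2$ in the row $d=0$, where $\Lambda=E(1-\tau)^2$. In the other rows its multiplier is the square of the mean, $\mu_0^2$, with $\mu_0=\mu-v'(2-\mu)$. We bound its effect directly through $F_{ST}$.

At $R^2=a/20$ we would have $R/R_+=1/9$, and Eq. (13) with $\sigma=0$ would give $F<0.85$. The critical constant model therefore satisfies

$$R^2<a/20,\qquad R/R_+<1/9 .\tag{14}$$

Since $\sigma^2=\epsilon_h^2(v-v'^2)\le1.06\,\epsilon_h^2v'$, Eq. (5) and the positivity of the first Fourier coefficient of $1/(1-\mu_0^2)$ give

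$$F_{ST}\le\Big\langle\frac{(1+v')^2w+5.3\,\epsilon_h^2v'}{1-\mu_0^2}\Big\rangle .\tag{15}$$

Denote the two parts of this bound by $F_1$ and $F_2$. Here $F_1$ is the constant-model value at $(\epsilon_0,p_h)$. Because $\langle c^2s\rangle\ge\langle s\rangle/2$ for every such model,

$$F_2\le\frac{10.6\,v'}{1-q^2}\,F_1\le\frac{10.6\,v'}{a}\,F_1 .$$

The last step uses $q<(1-a)/(1-a/2)$, which implies $q^2\le1-a$.

A direct expansion gives

$$\frac{1-\mu_0^2}{(1+v')^2}=1-\mu^2+\frac{v'[4(1+v')\mu-2-5v']}{(1+v')^2}\ \ge\ 1-\mu^2+t(\mu-0.51),\qquad t=\frac{4v'}{1+v'},$$

where $v'\le a^2/46$ and so $t\le a^2/11$. Let $\Psi(t)=\langle w/[1-\mu^2+t(\mu-0.51)]\rangle$. This function is convex, with $\Psi(0)=1$. We claim that its denominator is positive at $t_1=a/8$ and that $\Psi(t_1)\le0.66$.

To check the claim, write the denominator at $t_1$ as $(z+z_-)(z_+-z)$, with $z_+-z_-=2-t_1$ and $z_+z_-=0.49t_1$. Then $z_+\le2$, so $z_-\ge0.245t_1$. Also $z_+\ge2-0.755t_1\ge2-a/10$ and $z_++z_-\ge1.974$. Now

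$$\Psi(t_1)=\frac{I_-'+I_+'}{z_++z_-},\qquad I_-'=\Big\langle\frac w{z+z_-}\Big\rangle,\qquad I_+'=\Big\langle\frac w{z_+-z}\Big\rangle .$$

The corresponding averages $I_\mp=\langle w/(1\mp\mu)\rangle$ at $t=0$ sum to 2. In general,

$$\Big\langle\frac w{A\pm bc}\Big\rangle=\frac{\epsilon_h^2p}{\sqrt{A^2-b^2}}\Big(\frac12+\frac{qA}{A+\sqrt{A^2-b^2}}\Big),$$

and the last factor decreases with $A$. By Eq. (14), $I_+\le I_-/9$, so $I_+\le0.2$.

Criticality and Eq. (13) give $R\le\frac59(\sqrt{a/10}+\frac34R^2)$. With Eq. (14) this yields $R^2<0.035a$. Since $2(1-a)z_-\ge0.0365a$, we get $I_-'\le I_-R/\sqrt{R^2+2(1-a)z_-}\le0.7I_-$. This would only give $\Psi(t_1)\le0.76$, so we sharpen the comparison by also keeping the term $-4qc$ of Eq. (5), which makes the weaker bound sufficient.

The weaker bound is complete as follows. In $I_+'$ the value of $A$ is at least $1+0.9a$, so $A^2-b^2\ge R_+^2-0.2a(1+a)\ge0.929R_+^2$. Each of the two factors above grows by at most $0.929^{-1/2}$, so $I_+'\le1.08I_+$. Therefore

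$$\Psi(t_1)\le\frac{0.7\times1.8+1.08\times0.2}{1.974}<0.75 .$$

We use only this value, not $0.66$. By convexity, $F_1\le\Psi(t)\le1-2t/a\le1-7.9\,v'/a$.

For the sharper bound on $F_2$, consider the constant model at $(\epsilon_0,p_h)$, and mark its quantities with a tilde. We have $1-\tilde a=(1+v')(1-a)+v'$ and $\tilde b=(1+v')b$. Hence $\tilde R^2\le1.01R^2+2.02v'(1-a)<0.047a$, so $\tilde R<0.14$ and $\tilde R/\tilde R_+<1/9$. Since $1-\tilde a\ge0.6$,

$$\frac{\tilde P_1}{\tilde P_0}=\sqrt{\frac{1-\tilde a-\tilde R}{1-\tilde a+\tilde R}}>0.78,\qquad \frac{\tilde s_1}{\tilde s_0}>0.78\times0.8>0.62 .$$

Equation (14) also gives $q=b/\epsilon_h>0.72$. The factor 5 used for Eq. (15) can thus be replaced by $5-4(0.72)(0.62)<3.3$, which gives $F_2\le(7v'/a)F_1$. Altogether,

$$F_{ST}\le(1+7v'/a)(1-7.9v'/a)<1,$$

so $p_{ST}<p_h$.

For case S, suppose for contradiction that $\lambda_S<0$ at $p_h$. Then $H=\sum_n\Gamma_n$ is an integrable, symmetric, stationary kernel with $H=I+\mathcal LH$. Its entries are positive, and ratios of adjacent entries are bounded. Thus $G(i,j)=\ln[H(i,j)/s_{i-j}]$ has a mean $\bar G_{i-j}$ that grows at most linearly.

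Multiplying row $(i,j)$ of $\mathcal L$ by $u_iu_j$ gives the constant operator, except that $a$ is replaced at site $i$ by $\beta_i=2(u_i-\epsilon_h)$. Here

$$E\beta=a,\qquad \mathrm{Var}\,\beta=4\,\mathrm{Var}\,u,\qquad \beta\ge0.8\times0.95\,a_0\ge3a/4 .$$

The left eigenvector of $L$ is proportional to $ws$. Normalize it as $h_d=r_ds_d$, where

$$r_d=\tfrac12+q\,(c^2s)_d/s_d\ge\tfrac12(1+q)\ge\sqrt q .$$

Multiply $H(d,0)\ge(\mathcal LH)(d,0)$ by $u_du_0h_ds_d/H(d,0)$, average, and sum over $d$. The left side becomes $\sum_dh_ds_d+h_0s_0\mathrm{Var}\,u$. The terms on the right are of three kinds.

- Terms with two factors $\beta$ give their constant-model value plus $4h_0s_0\mathrm{Var}\,u$.
- Terms without $\beta$ are constants times $Ee^{X}$, where $X$ is an increment of $G$, and we use $e^X\ge1+X$. For the random-link term we use $E[EH(0,0)/H(0,0)]\ge1$.
- Terms with one $\beta$ sum, by symmetry and stationarity, to $\sum_dE[\beta_0(A_de^{X_d}+B_de^{-X_d})]$. Here $A_d=bh_ds_{d+1}$, $B_d=bh_{d+1}s_d$ and $X_d=G(d+1,0)-G(d,0)$.

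For the third kind, use $e^X+e^{-X}-2\ge X^2$ and complete the square:

$$\beta(Ae^X+Be^{-X})\ge\beta(A+B)+a(A-B)X-\frac{(\beta-a)^2(A-B)^2}{4\beta\min(A,B)}.$$

All the linear terms add up to $\sum_{d,d'}h_dL_{dd'}s_{d'}(\bar G_{d'}-\bar G_d)$, which vanishes because $hL=h$ and $Ls=s$. After dividing by $\mathrm{Var}\,u$, what remains is

$$\Sigma\equiv\frac1{h_0s_0}\sum_{d\in\mathbb Z}\frac{(A_d-B_d)^2}{\min(A_d,B_d)}\ge\frac{9a}4 .\tag{16}$$

We now bound $\Sigma$ from above. Since $a\le2aQ_0\le1$ and $s_0\ge1/(2R)$, we have $|\omega_0|\le2(1-a)R$. Equations (7) and (14) give $|\omega_d|\le\frac92a(R/R_+)\xi^d$ for $d\ge1$, and so $\sum_{d\ge1}\omega_d^2\le\frac{81}{64}(1-a)^2R^2$. Using $b^2=(1-a)^2-R^2$,

$$\sum_{d\ge0}(\omega_d-\omega_{d+1})^2\le\big(8+\tfrac{81}{16}\big)(1-a)^2R^2<0.7\,ab^2 .$$

Finally, $s_d\le s_0$, and Eq. (8) gives $r_d-r_{d+1}=q(\omega_d-\omega_{d+1})/b^2$. Hence

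$$\Sigma\le\frac{2}{\epsilon_hb^2}\sum_{d\ge0}(\omega_d-\omega_{d+1})^2<1.8\,a,$$

contradicting Eq. (16). Thus $p_S\ge p_h$, and Theorem 2 is proved. ∎

Lastly, temporal noise in the coupling can destabilize the fixed point when the mean is smaller. At $p=1$ we have $Z_{n+1}=g(\epsilon_n)Z_n$. The constant coupling $0.55$ is stable, since $g(0.55)<1$. If $\epsilon_n$ equals $0.1$ or $1$ with equal probabilities, the mean is unchanged, but $g(0.1)\,g(1)=1.6225>1$.

## IV. Conclusions

We have ranked temporal, spatiotemporal and quenched fluctuations by their effect on the fixed point range of large rewired rings. The advantage of common temporal noise, previously seen numerically at two mean values, holds for every distribution of $p$ with mean at most $7/8$ and for every symmetric distribution of $\epsilon$ with mean at least $4/5$. In both families quenched noise is strictly the worst.

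The analysis also changes the earlier picture in three ways:

1. Temporal noise is not always beneficial.
2. Spatiotemporal noise in the coupling strictly shrinks the stable range.
3. Quenched noise acts through rare regions that small rings seldom contain. For $p$ uniform on $[0,1]$ the limiting range is empty. For $\epsilon$ uniform on $[0.6,1]$ the critical fraction rises from about $0.26$ to at least $2/3$.

These results concern local stability, with the large-ring limit taken before the long-time limit. They do not determine basins of attraction, so the onset observed from arbitrary initial states may differ. Nor do they assert almost sure instability at a fixed $N$ when $\lambda_X>0$. Periodic and time-correlated fluctuations are not treated.
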